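\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{dup}[2]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (#2).}\ }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Id}{Id}

\title{Riemannian triangulations with and without simplex quality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simplicial complex whose vertices lie on a compact Riemannian manifold, whose edges are shorter than $h$, and whose vertex stars embed in the tangent spaces. We ask how good its simplices must be for it to triangulate the manifold. The known criteria demand a thickness of order $\sqrt{\Lambda}\,h$, where $\Lambda$ bounds the sectional curvatures in absolute value. We show that a thickness of $\frac14(\Lambda_+-\Lambda_-)h^2$ suffices, where the curvatures lie between $\Lambda_-$ and $\Lambda_+$. The barycentric coordinate map is then a covering, and a necessary condition at a single vertex makes it a triangulation. The criterion holds for a weaker, angular measure of quality, for which it is optimal up to an absolute constant in every dimension $n\ge3$. We then show that quality can be dispensed with if one asks only for some homeomorphism. If every vertex is at distance at least $\mu h$ from the simplices not incident to it, and $h$ is small in terms of $\mu$ and the manifold, then the complex is homeomorphic to the manifold, however flat its simplices are. In particular, consistent Delaunay stars of a dense net always give a triangulation. Examples on tori show that the distance condition cannot be dropped.
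\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns conditions, verifiable in tangent spaces, under which a simplicial complex with vertices on a Riemannian manifold triangulates that manifold. Throughout, $M$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge2$. Its injectivity radius is $\iota_M$, and its sectional curvatures satisfy $\Lambda_-\le K\le\Lambda_+$. We write $\log_x=\exp_x^{-1}$ and
\[
\Lambda=\max\{\Lambda_+,-\Lambda_-\},\qquad
\rho_0=\min\Big\{\frac{\iota_M}{2},\frac{\pi}{4\sqrt{\Lambda_+}}\Big\}.
\]
The last term is taken to be infinite if $\Lambda_+\le0$, as is any upper bound whose denominator vanishes.

The weighted centres of mass of a small finite set $\sigma\subset M$ fill out a \emph{Riemannian simplex} $\sigma_M$. If $\A$ is an abstract simplicial complex with finite non-empty vertex set $P\subset M$ and short edges, these simplices fit together to give the \emph{barycentric coordinate map} $H\colon|\A|\to M$. A simplex can also be lifted to the Euclidean simplex $\sigma(x)=\log_x\sigma$ in $T_xM$. We call $\A$ a \emph{full complex of scale $h$} if $h\le\rho_0$, all edges are shorter than $h$, and for every vertex $p$ the lifts $\sigma(p)$ embed the closed star $\St(p)$ as a neighbourhood of the origin in $T_pM$.

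When $M$ is flat, fullness makes $H$ a covering map. In general it does not, because a nearly flat simplex, a \emph{sliver}, can be turned over as $x$ moves. The standard remedy is a lower bound on the \emph{thickness} $t$ of the lifts. For a Euclidean $n$-simplex this is the smallest altitude divided by $n$ times the longest edge length. We determine how much quality is really needed, and we show that under a mild condition on the vertices none is needed for the homeomorphism type.

\subsection{Previous work}

The centre of mass construction is treated by Karcher~\cite{Kar77}, and simplices built from it appear in the work of Rustamov~\cite{Rus10} and Sander~\cite{San12}. The classical triangulation arguments, such as Whitney's~\cite{Whi57}, refine until the simplices are small compared with their quality, without saying how small. Dyer, Vegter and Wintraecken~\cite{DVW15} made this explicit. They showed that a Riemannian simplex with longest edge $L$ is non-degenerate if $t>10\sqrt\Lambda\,L$. For a full complex whose lifts have thickness at least $t_0$, their triangulation criterion is
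\begin{equation}\label{eq:old}
h\le\min\Big\{\frac{\iota_M}{4},\frac{\sqrt n\,t_0}{6\sqrt\Lambda}\Big\}.
\end{equation}
Boissonnat, Dyer, Ghosh and Wintraecken~\cite{BDGW18} pointed out that the hypotheses of that theorem do not force $H$ to be injective. They gave corrected statements, in which the bound on $h$ remains linear in $t_0$. Their condition for injectivity is \emph{vertex sanity}. In our setting it says that, for each vertex $p$, the image of the lifted star under $\exp_p$ contains no point of $P$ other than the vertices of $\St(p)$.

More is known about a single simplex. The estimate of the differential in~\cite[\S4.3]{DVW15} already implies non-degeneracy for a thickness of order $\Lambda h^2$; the square root is lost in passing from simplices to stars. Von Deylen, Glickenstein and Wardetzky~\cite{vDGW16} give distortion estimates of order $h^2$ for simplices of fixed quality. The idea that non-degeneracy should be governed by $\Lambda_+-\Lambda_-$ rather than $\Lambda$ is due to Dyer, Vegter and Wintraecken~\cite{DVW19}, who use quality measures modelled on spaces of constant curvature.

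On surfaces, density alone gives a Delaunay triangulation~\cite{DZM08}. In higher dimensions it does not~\cite{BDGM18}, and the algorithms of~\cite{BG14,BDG18} weight or perturb the sample to obtain both consistent stars and thick simplices. The closed ball property of Edelsbrunner and Shah~\cite{ES97} involves no quality, but it is a topological hypothesis on Voronoi faces. We know of no earlier sampling criterion for $n\ge3$ that tolerates arbitrarily flat simplices.

\subsection{Overview}

Our first observation concerns a point moving along a geodesic and looking at a fixed point $q$. The plane spanned by its velocity and the direction of $q$ is parallel along the geodesic when the curvature is constant. In general it turns at a rate controlled by $\Lambda_+-\Lambda_-$. This gives a non-degeneracy criterion that involves only the directions of the edges at one vertex. We then show that the passage from simplices to stars costs nothing: full stars and non-degenerate simplices always make $H$ a covering. This is in the spirit of Whitney's lemma on simplexwise positive maps~\cite[App.~II, Lemma~15a]{Whi57}.

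When slivers are allowed, $H$ may fold and a different argument is needed. We magnify and pass to a limit, obtaining a map to $\R^n$ that is affine on simplices and may collapse many of them. We prove that such a map cannot have a homological defect anywhere unless it has one at a vertex. The proof is elementary, but it is modelled on the propagation of the microsupport of a constructible sheaf~\cite{KS90}. It follows that $H$ is a homotopy equivalence with small tracks. The approximation theorem of Chapman and Ferry~\cite{CF79} then supplies a homeomorphism, as in the finiteness theorems of Grove, Petersen and Wu~\cite{GPW90}.

Finally we construct examples. A perturbation of a flat metric of size $\eps$ can turn every edge, at each of its ends, independently by an angle of order $\eps$. This is enough to hide a handle inside a thin layer of the complex, where no vertex star detects it.

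\subsection{Outline and main results}

Section~\ref{sec:simplices} collects the facts about Riemannian simplices that we use. A simplex is \emph{non-degenerate} if its barycentric coordinate map is a smooth embedding, and $L(\sigma)$ denotes the length of its longest geodesic edge. Let $e_1,\dots,e_n\in T_pM$ be the unit tangents to the edges of an $n$-simplex $\sigma$ at its vertex $p$. The \emph{aperture} of $\sigma$ at $p$ is
\[
\alpha(\sigma,p)=\min_{|u|=1}\max_i|\ip{u}{e_i}|.
\]
This is the cosine of the angle used by Jamet~\cite{Jam76} in finite element analysis. It is never smaller than $t(\sigma(p))$. In Section~\ref{sec:nondeg} we prove:

\begin{dup}{thm:nondeg}{Non-degeneracy criteria}
Let $\sigma$ be a set of $n+1$ points in an open ball of radius $\rho<\rho_0$. Put $D=L(\sigma)$ if $L(\sigma)<\rho_0$, and $D=2\rho$ otherwise. If $\alpha(\sigma,p)>\frac14(\Lambda_+-\Lambda_-)D^2$ for some vertex $p$, then $\sigma_M$ is non-degenerate.
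\end{dup}

The \emph{clearance} of a vertex $p$ of $\A$ is the least distance from $p$ to a Riemannian simplex $\sigma_M$ with $\sigma\in\A$ and $p\notin\sigma$. Section~\ref{sec:triang} gives:

\begin{dup}{thm:triang}{Triangulation criteria}
Let $\A$ be a full complex of scale $h$ in which every $n$-simplex $\sigma$ has a vertex $p$ with
\begin{equation}\label{eq:quality}
\alpha(\sigma,p)>\tfrac14(\Lambda_+-\Lambda_-)L(\sigma)^2.
\end{equation}
Then $H$ is a covering map and a smooth embedding on each simplex. It is a triangulation if and only if some vertex has positive clearance.

Suppose that $t(\sigma(p))\ge t_0>0$ for all $n$-simplices $\sigma$ and all $p\in\sigma$. Then \eqref{eq:quality} holds if $h\le2\sqrt{t_0/(\Lambda_+-\Lambda_-)}$. If $h\le\sqrt{2t_0/\Lambda}$, then vertex sanity also implies that $H$ is a triangulation.
\end{dup}

The bound $\sqrt{2t_0/\Lambda}$ exceeds the curvature term of \eqref{eq:old} by the factor $6\sqrt{2/(nt_0)}$, and $nt_0\le1$ always. In constant curvature, \eqref{eq:quality} holds for every full complex.

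In Section~\ref{sec:slivers} we remove the quality hypothesis. A map to $M$ is a \emph{$\delta$-equivalence} if it has a homotopy inverse for which the tracks of both homotopies, viewed in $M$, have diameter at most $\delta$.

\begin{dup}{thm:slivers}{Triangulation without quality}
For every $n$ and $\mu>0$ there are $c,C>0$ with the following property. Let $\A$ be a full complex of scale $h\le c\min\{\iota_M,\Lambda^{-1/2}\}$. Suppose the balls $B(p,h)$, $p\in P$, cover $M$, and every vertex has clearance at least $\mu h$. Then $H$ is a $Ch$-equivalence. If in addition $h$ is below a positive bound that depends only on $M$ and $\mu$, then $|\A|$ is homeomorphic to $M$.
\end{dup}

The clearance hypothesis is automatic for Delaunay stars of a net (Corollary~\ref{cor:delaunay}), so for these complexes consistency of the stars is all that is needed.

One would like to have neither a quality bound nor a quantitative clearance bound. Section~\ref{sec:optimal} shows that this is impossible, even at the level of homotopy type.

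\begin{dup}{thm:optimal}{Optimality}
There is an absolute constant $c_0>0$ such that for every $n\ge3$ and $\eta>0$ there are a metric on the $n$-torus $M$ with $|K|\le\Lambda$, and a full complex $\A$ of scale $h\le\eta\min\{\iota_M,\Lambda^{-1/2}\}$, with these properties.
\begin{enumerate}
\item The balls $B(p,h)$ cover $M$, vertex sanity holds, and some vertex has positive clearance. If $n\ge4$, then $\A$ is connected and every vertex has positive clearance.
\item For all $n$-simplices $\sigma$ and all $p\in\sigma$, we have $\alpha(\sigma,p)\ge c_0\Lambda h^2$ and $t(\sigma(p))\ge c_0\Lambda h^2/n$.
\item $|\A|$ is not homotopy equivalent to $M$.
\end{enumerate}
\end{dup}

Thus the constant $\frac14$ in \eqref{eq:quality} cannot be replaced by $c_0/2$ in any dimension $n\ge3$, and the exponent of $t_0$ in the bound on $h$ is best possible.

Some questions remain. We do not determine the best constant in \eqref{eq:quality}. The constants of Theorem~\ref{thm:slivers} are not explicit, and its homeomorphism is only topological. We do not know whether a clearance of a large constant times $\Lambda h^3$ would be enough there.

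\section{Riemannian simplices}\label{sec:simplices}

In this section we recall the barycentric coordinate map and record the comparison estimates used later.

\subsection{The barycentric coordinate map}

The following facts can be found in~\cite{Kar77} and~\cite[\S2]{DVW15}. Closed balls of radius less than $\rho_0$ are convex. Suppose $\sigma=\{p_0,\dots,p_j\}$ lies in an open ball of radius less than $\rho_0$, and let $\lambda$ be a point of the standard $j$-simplex. Then $\sum\lambda_id(\cdot,p_i)^2$ has a unique minimum $x=\B_\sigma(\lambda)$ in that ball. It depends smoothly on $\lambda$ and satisfies
\begin{equation}\label{eq:mass}
\sum_i\lambda_i\log_xp_i=0.
\end{equation}
It lies in every closed ball of radius less than $\rho_0$ that contains $\sigma$, and does not depend on the ball chosen. The image of $\B_\sigma$ is $\sigma_M$, and $H$ is given by $\B_\sigma$ on each simplex.

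\begin{lem}[Affine independence criterion {\cite[\S2.3]{DVW15}}]\label{lem:affine}
A Riemannian $n$-simplex $\sigma_M$ is non-degenerate if and only if $\sigma(x)$ is affinely independent for every $x\in\sigma_M$.
\end{lem}

For $x\in M$, let $\Phi_x$ be the map to $T_xM$ that sends each vertex $q$ to $\log_xq$ and is affine on simplices. It is defined on the simplices of $\A$ whose vertices lie in $B(x,\iota_M)$. By \eqref{eq:mass},
\begin{equation}\label{eq:fibre}
H(y)=x\quad\Longrightarrow\quad\Phi_x(y)=0.
\end{equation}
In a full complex $\Phi_p$ embeds $\St(p)$ as a neighbourhood of the origin, so $|\A|$ is a closed $n$-manifold. By \eqref{eq:fibre}, the only point of $\St(p)$ that $H$ maps to $p$ is $p$ itself. Hence $p$ has positive clearance if and only if $H^{-1}(p)=\{p\}$.

\subsection{Comparison estimates}

We use two standard comparison theorems~\cite{Kar89}. By the Rauch theorem, $\log_p$ changes distances in $B(p,r)$ by a factor $1+O(\Lambda r^2)$ when $r/\iota_M$ and $\Lambda r^2$ are small.

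For the second, let $\psi(y)=\sqrt y\cot\sqrt y$, which is analytic for $y<\pi^2$. Let $r=d(x,q)<2\rho_0$, and let $W_q$ be the Hessian of $\frac12d(\cdot,q)^2$ at $x$, viewed as a symmetric operator. It fixes the vector $\log_xq$, and its eigenvalues on the orthogonal complement lie in the interval
\begin{equation}\label{eq:hessian}
[\psi(\Lambda_+r^2),\psi(\Lambda_-r^2)].
\end{equation}
Along a curve $\gamma$, the covariant derivative of $\log_\gamma q$ is $-W_q\gamma'$.

The function $-\psi'(y)=\sum_{k\ge1}2k^2\pi^2(k^2\pi^2-y)^{-2}$ is positive and increasing. It equals $\frac12$ at $\pi^2/4$, and $1-\frac2\pi<\frac38$ at $\pi^2/16$. Therefore the interval \eqref{eq:hessian} has length at most $\frac12(\Lambda_+-\Lambda_-)r^2$, and
\begin{equation}\label{eq:hessian.id}
\|W_q-\Id\|\le\tfrac38\Lambda r^2\qquad\text{when }r<\rho_0.
\end{equation}

\begin{lem}[Lifting a centre of mass]\label{lem:lift}
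If $L(\sigma)<h\le\rho_0$ and $x=\B_\sigma(\lambda)$, then
\[
\Big|\log_{p_0}x-\sum_i\lambda_i\log_{p_0}p_i\Big|\le\tfrac38(1-\lambda_0)\Lambda h^2\,d(p_0,x).
\]
\end{lem}

\begin{proof}
Let $\gamma\colon[0,\ell]\to M$ be the unit speed segment from $x$ to $p_0$. By convexity it stays within $L(\sigma)$ of every vertex. The field $V=\sum\lambda_i\log_\gamma p_i$ vanishes at $0$. Since $W_{p_0}\gamma'=\gamma'$, we have
\[
V'=-\gamma'-\sum_{i\ge1}\lambda_i(W_{p_i}-\Id)\gamma'.
\]
Integrate, using \eqref{eq:hessian.id} and $\log_{p_0}x=-\ell\gamma'(\ell)$.
\end{proof}

\section{Non-degeneracy criteria}\label{sec:nondeg}

We first compare aperture with thickness. We then estimate how the direction towards a fixed point twists along a geodesic, and combine this with Lemma~\ref{lem:affine}.

\subsection{Aperture and thickness}

\begin{lem}\label{lem:aperture}
For every vertex $p$ of an $n$-simplex $\sigma$, we have $t(\sigma(p))\le\alpha(\sigma,p)$.
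\end{lem}

\begin{proof}
Let $0,v_1,\dots,v_n$ be the vertices of $\sigma(p)$, let $\ell$ be its longest edge length, and let $u$ realise the minimum in the definition of $\alpha=\alpha(\sigma,p)$. The projections of the $v_i$ to $u^\perp$ satisfy a linear relation. Normalise its coefficients so that $\max|c_i|=c_j=1$. The altitude of $v_j$ is then at most
\[
\Big|\sum c_iv_i\Big|=\Big|\sum c_i\ip{v_i}{u}\Big|\le n\alpha\ell.\qedhere
\]
\end{proof}

There is no inequality in the other direction. Mutually orthogonal edges at $p$ give aperture $1/\sqrt n$ whatever their lengths.

\subsection{The twist along a geodesic}

\begin{lem}[Twist]\label{lem:twist}
Let $\gamma\colon[0,\ell]\to M$ be a unit speed geodesic that stays within distance $D<2\rho_0$ of a point $q$. Put $V=\log_\gamma q$, and let $U$ be a parallel unit field normal to $\gamma$. If $V(0)\perp U(0)$, then
\[
|\ip{V(\ell)}{U(\ell)}|\le\tfrac14(\Lambda_+-\Lambda_-)D\ell\,|V(\ell)|.
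\]
\end{lem}

\begin{proof}
Let $r=|V|$, and let $Y$ be the component of $V$ normal to $\gamma'$. Where $r>0$, let $\Pi$ be the orthogonal projection onto $V^\perp$ and let $m$ be the midpoint of the interval \eqref{eq:hessian}. Then
\[
W_q=\Id+(m-1)\Pi+E,\qquad E=\Pi E\Pi,\qquad\|E\|\le\tfrac14(\Lambda_+-\Lambda_-)r^2.
\]
We have $\Pi\gamma'=\gamma'-r^{-2}\ip{\gamma'}{V}V$ and $|\Pi\gamma'|=|Y|/r$. Taking the normal component of $V'=-W_q\gamma'$ gives
\[
Y'=(m-1)r^{-2}\ip{\gamma'}{V}\,Y+Z,\qquad|Z|\le\tfrac14(\Lambda_+-\Lambda_-)r\,|Y|.
\]
The coefficient of $Y$ is bounded, since $m-1=O(r^2)$. Where $r=0$, both $Y$ and $Y'$ vanish. Thus $|Y'|$ is at most a constant times $|Y|$, and $Y$ vanishes either identically or nowhere.

In the first case $\ip VU=\ip YU=0$. In the second, the unit field $Y/|Y|$ has derivative of norm at most $|Z|/|Y|\le\frac14(\Lambda_+-\Lambda_-)D$, and it is orthogonal to $U$ at $0$. The claim follows because $\ip VU=\ip YU$ and $|Y|\le|V|$.
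\end{proof}

\subsection{Non-degenerate Riemannian simplices}

Let $\sigma$ and $D$ be as in Theorem~\ref{thm:nondeg}, and suppose that $\sigma_M$ is degenerate. By Lemma~\ref{lem:affine}, $\sigma(x)$ lies in an affine hyperplane for some $x\in\sigma_M$. By \eqref{eq:mass} this hyperplane contains the origin, so it is $u^\perp$ for some unit vector $u$.

Let $p$ be any vertex. If $p=x$, then $\alpha(\sigma,p)=0$. Otherwise let $\gamma$ be the segment from $x$ to $p$. It is normal to $u$, because $\log_xp\in u^\perp$. By convexity it stays within $D$ of every vertex, and in particular its length is at most $D$. Extend $u$ to a parallel field along $\gamma$, and apply Lemma~\ref{lem:twist} to each vertex $q\ne p$. This gives $\alpha(\sigma,p)\le\frac14(\Lambda_+-\Lambda_-)D^2$, and we have proved:

\begin{mainthm}[Non-degeneracy criteria]\label{thm:nondeg}
Let $\sigma$ be a set of $n+1$ points in an open ball of radius $\rho<\rho_0$. Put $D=L(\sigma)$ if $L(\sigma)<\rho_0$, and $D=2\rho$ otherwise. If $\alpha(\sigma,p)>\frac14(\Lambda_+-\Lambda_-)D^2$ for some vertex $p$, then $\sigma_M$ is non-degenerate.
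\end{mainthm}

\section{Triangulation criteria}\label{sec:triang}

We show that an embedded star remains embedded under any deformation that flattens none of its simplices. This yields a covering map with no further estimate. We then relate clearance to vertex sanity.

\subsection{Deforming a star}

For a simplex $\tau$, the closed star $\St(\tau)$ is the union of the simplices that contain $\tau$.

\begin{lem}[Deforming a star]\label{lem:star}
Let $\tau$ be a simplex of a triangulated closed $n$-manifold. Let $\Psi_s\colon\St(\tau)\to\R^n$, $s\in[0,1]$, be a continuous family of maps that are affine and injective on each simplex. If $\Psi_0$ is injective, then so is $\Psi_1$.
\end{lem}

\begin{proof}
A map that is affine on simplices is injective if and only if disjoint simplices have disjoint images. Indeed, given two points with the same image, we may subtract the common part of their barycentric coordinates and renormalise. So the set of $s$ for which $\Psi_s$ is injective is open.

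To see that it is closed, let $s_k\to s$ with $\Psi_{s_k}$ injective, and suppose that $\Psi_s(y)=\Psi_s(y')=z$ with $y\ne y'$. Moving both points halfway towards the barycentre of $\tau$, we may assume that they lie in the interior of $\St(\tau)$. The fibre $\Psi_s^{-1}(z)$ is finite. So $y$ and $y'$ have disjoint closed ball neighbourhoods $U$ and $U'$ in $\St(\tau)$ whose boundaries miss this fibre.

By invariance of domain, the boundary of $\Psi_{s_k}(U)$ is $\Psi_{s_k}(\partial U)$. For large $k$ this boundary stays a fixed distance from $z$, while $\Psi_{s_k}(y)\to z$. Hence $z\in\Psi_{s_k}(U)$ for large $k$. The same holds for $U'$, contradicting the injectivity of $\Psi_{s_k}$.
\end{proof}

\begin{prop}[Covering]\label{prop:cover}
If $\A$ is a full complex whose Riemannian $n$-simplices are non-degenerate, then $H$ is a covering map. It is a homeomorphism if and only if some vertex has positive clearance.
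\end{prop}

\begin{proof}
Let $y_0$ lie in the relative interior of a simplex $\tau$, and let $p$ be a vertex of $\tau$. Join $p$ to $x_0=H(y_0)$ by a path in $\tau_M$. Every point $x$ of this path belongs to $\sigma_M$ for each $n$-simplex $\sigma\supseteq\tau$. By Lemma~\ref{lem:affine}, $\Phi_x$ is injective on each simplex of $\St(\tau)$. The map $\Phi_p$ is injective on $\St(\tau)\subseteq\St(p)$. Trivialising $TM$ along the path, we conclude from Lemma~\ref{lem:star} that $\Phi_{x_0}$ is injective on $\St(\tau)$. The same then holds for $\Phi_x$ for all $x$ in a neighbourhood $O$ of $x_0$.

If $y,y'\in\St(\tau)$ and $H(y)=H(y')=x\in O$, then $\Phi_x(y)=0=\Phi_x(y')$ by \eqref{eq:fibre}, so $y=y'$. Thus $H$ is injective near $y_0$, and it is a local homeomorphism by invariance of domain. Since $|\A|$ is compact and $M$ is connected, $H$ is a covering. It has one sheet if and only if $H^{-1}(p)=\{p\}$ for some vertex $p$.
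\end{proof}

\subsection{Vertex sanity}

\begin{lem}\label{lem:sanity}
Let $\A$ be a full complex of scale $h$, with $t(\sigma(p))\ge t_0>0$ for all $n$-simplices $\sigma$ and all $p\in\sigma$. If $\Lambda h^2\le2t_0$ and vertex sanity holds, then every vertex has positive clearance.
\end{lem}

\begin{proof}
Suppose that a vertex $q\notin\sigma$ equals $\B_\sigma(\lambda)$. Let $p=p_0$ be a vertex of $\sigma$ of largest weight, so that $1-\lambda_0\le n/(n+1)$. Put $z=\log_pq\ne0$ and $y=\sum\lambda_i\log_pp_i$. By Lemma~\ref{lem:lift}, and since $nt_0\le1$,
\[
|y-z|\le\eps|z|,\qquad\text{where }\eps=\frac34\,\frac{nt_0}{n+1}\le\frac14.
\]

Let $\beta$ be the positively homogeneous function on $T_pM$ that equals $1$ on the boundary of the lifted star. Then $\beta(y)=1-\lambda_0$. On the cone spanned by a lifted $n$-simplex with longest edge length $\ell$, the function $\beta$ is linear and $\beta(v)\ge|v|/\ell$. The norm of its gradient there is the reciprocal of the altitude of the origin, so it is at most $1/(nt_0\ell)$. Hence $|\nabla\ln\beta(v)|\le1/(nt_0|v|)$ on each cone. On the segment from $y$ to $z$ we have $|v|\ge(1-\eps)|z|$, and therefore
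\[
\ln\beta(z)\le\ln\frac n{n+1}+\frac{\eps}{(1-\eps)nt_0}\le\ln\frac n{n+1}+\frac1{n+1}<0.
\]
So $z$ lies in the lifted star and is not one of its vertices. This contradicts vertex sanity.
\end{proof}

In a full complex $L(\sigma)<h\le\rho_0$, so Theorem~\ref{thm:nondeg} applies with $D=L(\sigma)$. Combining it with Proposition~\ref{prop:cover}, Lemmas~\ref{lem:aperture} and~\ref{lem:sanity}, and the inequality $\Lambda_+-\Lambda_-\le2\Lambda$, we obtain:

\begin{mainthm}[Triangulation criteria]\label{thm:triang}
Let $\A$ be a full complex of scale $h$ in which every $n$-simplex has a vertex satisfying \eqref{eq:quality}. Then $H$ is a covering map and a smooth embedding on each simplex. It is a triangulation if and only if some vertex has positive clearance.

Suppose that $t(\sigma(p))\ge t_0>0$ for all $n$-simplices $\sigma$ and all $p\in\sigma$. Then \eqref{eq:quality} holds if $h\le2\sqrt{t_0/(\Lambda_+-\Lambda_-)}$. If $h\le\sqrt{2t_0/\Lambda}$, then vertex sanity also implies that $H$ is a triangulation.
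\end{mainthm}

\section{Triangulations with slivers}\label{sec:slivers}

We now make no assumption on the shape of the simplices. Section~\ref{sec:labelled} contains an algebraic lemma. In Section~\ref{sec:limit} we use it to show that the complexes arising as magnified limits are contractible. Section~\ref{sec:control} transfers this to $\A$, and Section~\ref{sec:delaunay} treats Delaunay stars.

\subsection{Complexes labelled by polytopes}\label{sec:labelled}

Let $E$ be a Euclidean affine space. A \emph{labelled complex} over $E$ is a cochain complex $C=\bigoplus_iC_i$ of abelian groups, written as a direct sum of graded subgroups, together with a non-empty convex polytope $Q_i\subset E$ for each index $i$. We require that:
\begin{itemize}
\item each bounded set meets $Q_i$ for only finitely many $i$;
\item the component $C_i\to C_j$ of the differential vanishes unless $Q_i\subseteq Q_j$.
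\end{itemize}
A set of indices that is closed under enlarging the label spans a subcomplex. A difference of two such sets spans a subquotient, whose differential consists of the corresponding components of that of $C$. All the complexes below are of this kind, so each is determined by its set of indices.

For $X\subseteq E$, let $C(X)$ be the subcomplex spanned by the $i$ with $Q_i\cap X\ne\emptyset$. For a point $z$ we write $C(z)=C(\{z\})$. For a vector $\xi\ne0$, let $C(z,\xi)$ be the quotient of $C(z)$ spanned by the $i$ such that
\[
z\in Q_i\subseteq\{v:\ip{\xi}{v-z}\ge0\}.
\]

\begin{lem}[Propagation]\label{lem:propagate}
Let $P\subseteq E$ contain the vertices of all the labels. If $C(p,\xi)$ is acyclic for all $p\in P$ and all $\xi\ne0$, then for every $y\in E$ the inclusion $C(y)\to C$ induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
We use induction on $\dim E$. If $\dim E=0$, then $C(y)=C$.

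\emph{Step 1: $C(z,\xi)$ is acyclic for every $z\in E$ and $\xi\ne0$.} Let $E'$ be the hyperplane through $z$ normal to $\xi$. Let $C'$ be the subquotient spanned by the $i$ for which the minimum of $\ip{\xi}{\cdot-z}$ on $Q_i$ is zero. Label it by the faces $Q_i\cap E'$, whose vertices lie in $P'=P\cap E'$. This is a labelled complex over $E'$, and
\[
C'(w)=C(w,\xi)\qquad\text{for all }w\in E'.
\]
Let $p\in P'$, and let $\xi'\ne0$ be parallel to $E'$. Only finitely many labels contain $p$. For small $\eps>0$, the point $p$ minimises $\xi+\eps\xi'$ on such a label if and only if it minimises $\xi$ on the label and $\xi'$ on the resulting face. Hence $C'(p,\xi')=C(p,\xi+\eps\xi')$, which is acyclic.

By induction, all the complexes $C'(w)$ have the cohomology of $C'$. If $P'$ is empty, then $C'=0$. Otherwise $C'(p)=C(p,\xi)$ is acyclic for $p\in P'$. In both cases $C'(z)=C(z,\xi)$ is acyclic.

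\emph{Step 2: growing a ball.} Filter $C$ by the subcomplexes $C(\overline B(y,r))$, $r\ge0$. The filtration starts at $C(y)$, exhausts $C$, and jumps at a discrete set of radii. The quotient at a jump $r>0$ is spanned by the $i$ with $d(y,Q_i)=r$. If two such labels are nested, they have the same nearest point to $y$. So the quotient splits as a direct sum of complexes, according to this nearest point $z$. The summand belonging to $z$ is $C(z,z-y)$, which is acyclic by Step~1. Since cohomology commutes with increasing unions, the lemma follows.
\end{proof}

\subsection{Limit complexes}\label{sec:limit}

\begin{prop}[Contractibility]\label{prop:limit}
Let $\K$ be a non-empty triangulated $n$-manifold without boundary, not assumed to be connected. Let $f\colon|\K|\to\R^n$ be affine on simplices. Suppose that:
\begin{enumerate}
\item[(a)] each bounded set meets $f(\sigma)$ for only finitely many simplices $\sigma$;
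\item[(b)] $f(p)\notin f(\sigma)$ whenever the vertex $p$ does not belong to $\sigma$;
\item[(c)] on each vertex star, $f$ is a limit of embeddings that are affine on simplices.
\end{enumerate}
Then $|\K|$ is contractible.
\end{prop}

\begin{proof}
Fix a vertex $p$ and a unit vector $\xi$. Let $\Lk^+$ be the subcomplex of the link $\Lk(p)$ induced by the vertices $q$ with $\ip{\xi}{f(q)-f(p)}\ge0$, and let $\Lk^-$ be induced by the remaining vertices. We first show that $\Lk^+$ is contractible.

By (b), radial projection from $f(p)$ defines a map $\nu\colon\Lk(p)\to S^{n-1}$. By (c), $\nu$ is a uniform limit of homeomorphisms $\nu_k$. We have $\ip\xi\nu\ge0$ on $\Lk^+$, and $\ip\xi\nu\le-2\eps$ on $\Lk^-$ for some $\eps\in(0,\frac12)$. For large $k$, the set $\{\ip{\xi}{\nu_k}\ge-\eps\}$ is therefore a disc that contains $\Lk^+$ and misses $\Lk^-$. The complement of $\Lk^-$ in $\Lk(p)$ retracts onto $\Lk^+$. So $\Lk^+$ is a retract of a disc, and is contractible.

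Let $\widetilde\K$ be the disjoint union of the universal covers of the components of $\K$. Let $C$ be the complex of finitely supported integral simplicial cochains on $\widetilde\K$; it computes the compactly supported cohomology $\mathrm H_c^*(\widetilde\K)$. Decompose $C=\bigoplus_{\sigma\in\K}C_\sigma$, where $C_\sigma$ is spanned by the lifts of $\sigma$, and give $C_\sigma$ the label $f(\sigma)$. By (a), this is a labelled complex over $\R^n$.

By (b), the labels containing $f(p)$ are exactly those of the simplices containing $p$. Thus $C(f(p),\xi)$ is a direct sum, over the lifts of $p$, of copies of the augmented cochain complex of $\Lk^+$, shifted up by one degree. It is therefore acyclic, and Lemma~\ref{lem:propagate} applies.

In the same way, $C(f(p))$ is a direct sum of shifted augmented cochain complexes of the sphere $\Lk(p)$. Its cohomology consists of one copy of $\Z$ in degree $n$ for each lift of $p$. By Lemma~\ref{lem:propagate}, the inclusion identifies this with $\mathrm H_c^*(\widetilde\K)$, and it does so component by component. Each component of $\widetilde\K$ is orientable, so it has $\mathrm H_c^n=\Z$, and it must contain exactly one lift of $p$. It follows that $\K$ is connected and simply connected. Moreover $\mathrm H_c^j(\K)=0$ for $j\ne n$, so $\K$ is acyclic by Poincar\'e duality. By the theorems of Hurewicz and Whitehead it is contractible.
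\end{proof}

\subsection{The homeomorphism}\label{sec:control}

Call $\A$ \emph{$(\mu,c)$-regular} if it is a full complex of scale $h\le c\min\{\iota_M,\Lambda^{-1/2}\}$, the balls $B(p,h)$ cover $M$, and every vertex has clearance at least $\mu h$.

\begin{lem}[Local contractibility]\label{lem:local}
Given $n$, $\mu$ and $R$, there are $c>0$ and $R'>R$ with the following property. If $\A$ is $(\mu,c)$-regular and $x\in M$, then $H^{-1}(B(x,Rh))$ is null-homotopic in $H^{-1}(B(x,R'h))$.
\end{lem}

\begin{proof}
Otherwise, for all large $k$ there is a counterexample $(M_k,\A_k,x_k)$ with $c=1/k$ and $R'=k$. Rescale so that $h=1$, and use normal coordinates at $x_k$. On every fixed ball the distance functions converge to the Euclidean one, by the Rauch theorem.

List the vertices of $\A_k$ in order of distance from $x_k$. They are $1$-dense, so for each $j$ the $j$th vertex remains bounded as $k\to\infty$. They are $\mu$-separated, by the clearance hypothesis, so its distance from $x_k$ tends to infinity with $j$, uniformly in $k$. After passing to a subsequence, the position of each vertex converges, and each finite set of indices either spans a simplex for all large $k$ or for no large $k$.

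This defines a complex $\K$ and a map $f\colon|\K|\to\R^n$ that is affine on simplices and sends each vertex to its limit position. Each finite subcomplex of $\K$ is a subcomplex of $\A_k$ for large $k$. Since edges have length at most $1$, each vertex star of $\K$ is the corresponding star of $\A_k$ for large $k$. So $\K$ is a manifold, and condition (a) of Proposition~\ref{prop:limit} holds.

Fix a vertex $p$ and finitely many vertices $q$. By the Rauch theorem, the mutual distances between the origin and the points $\log_pq$ in $T_pM_k$ converge to those between the origin and the points $f(q)-f(p)$. So, with suitable isometries $T_pM_k\cong\R^n$, we have $\log_pq\to f(q)-f(p)$. As the $\A_k$ are full, this gives (c).

For (b), suppose that $f(q)=\sum\lambda_if(p_i)$, where $\sigma=\{p_i\}$ is a simplex not containing $q$. Then $\log_{p_0}q-\sum\lambda_i\log_{p_0}p_i\to0$. By Lemma~\ref{lem:lift}, the distance in $M_k$ from $q$ to $\B_\sigma(\lambda)$ tends to zero. This contradicts the clearance hypothesis.

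Hence $|\K|$ is contractible. The set $H^{-1}(B(x_k,R))$ lies in the subcomplex of $\A_k$ induced by the vertices in $B(x_k,R+1)$. For large $k$ this is contained in a fixed finite subcomplex $\K_0$ of $\K$. The complex $\K_0$ is null-homotopic in some finite subcomplex $\K_1$. For large $k$, $\K_1$ is a subcomplex of $\A_k$ that $H$ maps into a ball of fixed radius about $x_k$. This is a contradiction.
\end{proof}

Lemma~\ref{lem:local} gives an extension property. Let $Z$ be a finite cell complex of dimension at most $n+1$, and let $a\colon Z\to M$ map each closed cell to a set of diameter at most $2h$. Suppose that $G$ maps a subcomplex of $Z$ to $|\A|$, with $d(HG,a)\le Rh$ and $R\ge1$. We claim that, if $c$ is small enough in terms of $n$, $\mu$ and $R$, then $G$ extends over $Z$ with $d(HG,a)\le R''h$, where $R''$ depends only on $n$, $\mu$ and $R$.

Indeed, send each remaining vertex $z$ of $Z$ to a vertex of $\A$ within $h$ of $a(z)$, and extend over the skeleta in turn. Suppose the bound $R_jh$ holds on the part where $G$ is defined so far, and let $z$ be a point of a $(j+1)$-cell. The boundary of this cell is mapped into $H^{-1}(B(a(z),(R_j+3)h))$. Lemma~\ref{lem:local} extends $G$ over the cell, with a bound $R_{j+1}h$ that depends only on $n$, $\mu$ and $R_j$. There are at most $n+1$ such steps.

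We apply the claim twice. First let $Z=M$, finely triangulated, and $a=\Id$. This gives $G\colon M\to|\A|$ with $d(HG,\Id)\le R''h$. If $c$ is small, then $R''h<\iota_M$, and $HG$ is homotopic to the identity along short geodesics. Next let $Z=|\A|\times[0,1]$ and $a(y,s)=H(y)$, with the maps $\Id$ and $GH$ prescribed on the two ends. This gives a homotopy from $\Id$ to $GH$ whose tracks in $M$ have diameter at most a constant times $h$. Thus $H$ is a $Ch$-equivalence, with $C=C(n,\mu)$.

The last ingredient is the following approximation theorem. It is due to Chapman and Ferry~\cite{CF79} for $n\ge5$, and to Ferry and Weinberger~\cite{FW91} for $n=4$. For $n=3$ it is due to Jakobsche~\cite{Jak88}, given the Poincar\'e conjecture, which was proved by Perelman (see~\cite{MT07}). For $n=2$, the part stated here follows from the classification of surfaces.

\begin{prop}[Approximation theorem]
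For every closed $n$-manifold $M$ with a metric there is a $\delta>0$ such that every closed $n$-manifold that admits a $\delta$-equivalence to $M$ is homeomorphic to $M$.
\end{prop}

Taking $h\le\delta/C$, we obtain:

\begin{mainthm}[Triangulation without quality]\label{thm:slivers}
For every $n$ and $\mu>0$ there are $c,C>0$ such that $H$ is a $Ch$-equivalence for every $(\mu,c)$-regular complex $\A$ of scale $h$. If in addition $h$ is below a positive bound that depends only on $M$ and $\mu$, then $|\A|$ is homeomorphic to $M$.
\end{mainthm}

\subsection{Delaunay stars}\label{sec:delaunay}

A set $P\subset M$ is a \emph{$(\mu_0,\eps)$-net} if every point of $M$ is within $\eps$ of $P$, and distinct points of $P$ are at least $\mu_0\eps$ apart.

\begin{cor}\label{cor:delaunay}
For each $M$ and $\mu_0\in(0,1]$, the following holds for all sufficiently small $\eps$. Let $\A$ be a complex whose vertex set $P$ is a $(\mu_0,\eps)$-net. Suppose that, for every $p\in P$, the lift of $\St(p)$ is the star of the origin in a Delaunay triangulation of $\log_p(P\cap B(p,10\eps))$. Then $|\A|$ is homeomorphic to $M$.
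\end{cor}

\begin{proof}
For small $\eps$, the map $\log_p$ is $1.1$-bi-Lipschitz on $B(p,10\eps)$. The Voronoi cell of the origin then lies within $1.1\eps$ of the origin. So the simplices of the lifted star have circumradius at most $1.1\eps$, and $\A$ is a full complex of scale $h=3\eps$.

Let $\sigma=\{p_i\}$ be a simplex, let $p=p_0$, and let $q\in P\setminus\sigma$. To bound $d(q,\sigma_M)$ from below we may assume that $q\in B(p,10\eps)$. Denote lifts to $T_pM$ by hats. The $\hat p_i$ lie on the boundary of an open ball $B(o,r)$, with $r\le1.1\eps$, that does not contain $\hat q$. For $z=\sum\lambda_i\hat p_i$ and $s=|\hat q-z|$ we have $0\le r-|z-o|\le s$, so
\[
\Big(\frac{\mu_0\eps}{1.1}\Big)^2\le\sum_i\lambda_i|\hat q-\hat p_i|^2=s^2+r^2-|z-o|^2\le s^2+2rs.
\]
This forces $s\ge\mu_0^2\eps/4$. By Lemma~\ref{lem:lift}, the set $\log_p\sigma_M$ lies within $\Lambda h^3$ of the convex hull of $\sigma(p)$. For small $\eps$, every vertex thus has clearance at least $\mu_0^2h/18$, and Theorem~\ref{thm:slivers} applies.
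\end{proof}

\section{Optimality of the criteria}\label{sec:optimal}

We first show that the lifts of a generic point set in a flat torus can be perturbed at will, to first order, by changing the metric. We then describe a manifold whose extra topology can be collapsed, and combine the two constructions. We write $T^n=\R^n/\Z^n$.

\subsection{Prescribing the lifts}

For points $p,q\in T^n$ at distance less than $\frac14$, let $q-p$ denote the shortest vector from $p$ to $q$.

\begin{lem}[Prescribing the lifts]\label{lem:prescribe}
Let $P\subset T^n$ be finite, with no three points on a segment of length $\frac12$. For each ordered pair of distinct points $p,q\in P$ at distance less than $\frac14$, let a vector $w_{pq}\perp q-p$ be given. Then there is a smooth family of metrics $g_\eps$, with $g_0$ the standard flat metric and $g_\eps=g_0$ near $P$, for which $|K|=O(\eps)$ and
\[
\log_pq=(q-p)+\eps w_{pq}+O(\eps^2).
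\]
\end{lem}

\begin{proof}
Take $g_\eps=e^{2\eps u}g_0$, where $u$ is a smooth function that vanishes near $P$ and on all the segments $[p,q]$. The curvature is $O(\eps)$, and the geodesic equation is
\[
\ddot x=\eps|\dot x|^2\nabla u-2\eps\ip{\nabla u}{\dot x}\dot x.
\]
Put $v=q-p$. By the implicit function theorem, the segment from $p$ to $q$ is $p+sv+\eps\zeta(s)+O(\eps^2)$, $s\in[0,1]$, with the same expansion for its derivative. Here $\zeta(0)=\zeta(1)=0$ and $\ddot\zeta=|v|^2\nabla u(p+sv)$. The first order terms of $\log_pq$ and $\log_qp$ are therefore
\[
\dot\zeta(0)=-|v|^2\int_0^1(1-s)\nabla u(p+sv)\,ds,\qquad
-\dot\zeta(1)=-|v|^2\int_0^1s\,\nabla u(p+sv)\,ds.
\]
Distinct segments meet in finitely many points. So each segment has a closed subinterval that misses $P$ and all the other segments. Using a function supported near this subinterval, we can make $\nabla u$ any smooth normal field supported in its interior. The weights $s$ and $1-s$ are linearly independent there, so the two integrals can be given the values $w_{pq}$ and $w_{qp}$. Let $u$ be the sum of these functions.
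\end{proof}

\subsection{Collapsing a handle}

Let $k\in\{1,2\}$, let $S_0=(\R/2\Z)^k$, and let $I=[0,1]^k\subset S_0$. Define $\chi_\eps\colon S_0\to T^k$ coordinatewise: it fixes $0$, has slope $\eps$ on $[0,1]$, and has slope $1-\eps$ on $[1,2]$. Then $\chi_\eps=\chi_0+\eps\omega$ for a fixed map $\omega\colon S_0\to\R^k$, and $\chi_0$ collapses $I$ to a point. For $0<\eps\le\frac12$, the map $\chi_\eps$ is a homeomorphism whose inverse is $\eps^{-1}$-Lipschitz.

Form a closed $k$-manifold $S$ from $S_0$ by replacing $I$ with a manifold $F$ that has the same boundary. If $k=2$, then $F$ is a torus with a disc removed. If $k=1$, then $F$ is the disjoint union of $I$ and a circle $\Gamma$. Call a piecewise linear map $b\colon S\to S_0$ \emph{admissible} if it is the identity outside $F$ and maps $F$ into $I$. The map $\phi=\chi_0\circ b\colon S\to T^k$ is the same for all admissible $b$.

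\begin{lem}\label{lem:charts}
There are triangulations of $S$, whose simplices have arbitrarily small images under $\phi$, with the following property. For each vertex $s$ there is an admissible map $b_s$ that takes each simplex affinely into one of the unit cubes of $S_0$, and such that:
\begin{enumerate}
\item[(i)] $b_s$ is injective on $\St(s)$;
\item[(ii)] $b_s$ maps no vertex outside $\St(s)$ into $b_s(\St(s))$;
\item[(iii)] $b_s^{-1}(b_s(s))=\{s\}$, unless $k=1$ and $s\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k=2$. Any point of $S$ is avoided by some smaller copy $F'$ of $F$, lying in the interior of $F$ and separated from $\partial F$ by an annulus. Map this annulus homeomorphically onto the region between $\partial I$ and a smaller square $I'$, and extend by any piecewise linear map $F'\to I'$. This gives an admissible map $b$ that is injective on the open set $U=S\setminus F'$ and satisfies $b^{-1}(b(U))=U$. Finitely many such sets $U$ cover $S$. Take a fine triangulation on which all the corresponding maps are affine and take simplices into unit cubes, and in which every closed vertex star lies in one of the sets $U$. Let $b_s$ be the map belonging to that set.

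Let $k=1$. Subdivide $S_0$ finely, with vertices at $0$ and $1$, and give $\Gamma$ three vertices. Each $b_s$ is the identity on $S_0$. If $s\in S_0$, let $b_s$ send $\Gamma$ to a point of $I$ outside $\St(s)$. If $s\in\Gamma$, let it send $\Gamma$ into the interior of an edge of $I$, with $s$ between the other two vertices.
\end{proof}

\subsection{The examples}

\paragraph{Dimensions three and four.}
Let $n=k+2$ and $h=\frac1{50}$. Triangulate $T^2\times S$ by subdividing the products of small simplices of the two factors, without new vertices. Then move the vertices slightly in the $T^2$ direction, so that their first coordinates are distinct and no three of these lie on a segment of length $\frac12$. Call the resulting complex $\A$. The projection to $S$ is simplicial, and the projection to $T^2$ is affine on simplices.

Identify each vertex $(x,s)$ with the point $(x,\phi(s))$ of $T^n$. If the subdivisions are fine enough, the edges are shorter than $h/2$ and the vertices are $h/2$-dense in the flat metric. All these choices are now fixed, and constants below may depend on them.

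For a vertex $p=(x,s)$, put
\[
G_p=\Id\times b_s\colon|\A|\to T^2\times S_0,\qquad
X_\eps=\Id\times\chi_\eps\colon T^2\times S_0\to T^n.
\]
Since $\St(p)\subseteq T^2\times\St(s)$, the map $G_p$ inherits properties (i)--(iii) of Lemma~\ref{lem:charts}, with $p$ in place of $s$. On the simplices whose vertices are at distance less than $\frac14$ from $p$, define a map to $\R^n$ by
\[
\Psi_p=X_\eps\circ G_p-X_\eps(G_p(p)).
\]
It is affine on simplices and injective on $\St(p)$. At a vertex $q=(x',s')$ its value is
\[
\Psi_p(q)=(q-p)+\eps\big(0,\ \omega(b_s(s'))-\omega(b_s(s))\big).
\]

For $q\ne p$, the $T^2$ component of $q-p$ is non-zero. So we can choose $w_{pq}\perp q-p$ with last $k$ coordinates $\omega(b_s(s'))-\omega(b_s(s))$. Give $T^n$ the metric $g_\eps$ of Lemma~\ref{lem:prescribe}. Then $|K|\le\Lambda:=C_1\eps$ for a constant $C_1>0$, and
\begin{equation}\label{eq:error}
\Phi_p-\Psi_p\text{ is }O(\eps)\text{ in the first two coordinates and }O(\eps^2)\text{ in the others.}
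\end{equation}
We verify the required properties for small $\eps$.

Let $\sigma$ be an $n$-simplex containing $p$. On the fixed non-degenerate simplex $G_p(\sigma)$, the map $X_\eps$ is affine. Its linear part is diagonal, with entries $1$ in the first two places and $\eps$ or $1-\eps$ in the others. By \eqref{eq:error}, $\Phi_p(\sigma)$ is the image under this linear map of an $O(\eps)$ perturbation of a translate of $G_p(\sigma)$. The same is true with any convex combination of $\Psi_p$ and $\Phi_p$ in place of $\Phi_p$. So all these maps are injective on $\sigma$, and $\Phi_p$ embeds $\St(p)$ by Lemma~\ref{lem:star}. By invariance of domain the image is a neighbourhood of the origin, so the star is full. We also see that the \emph{width} of $\sigma(p)$, its least extent in any direction, is at least $c_1\eps$ for a constant $c_1>0$.

By \eqref{eq:error} and the Lipschitz bound on $\chi_\eps^{-1}$, the map $X_\eps^{-1}\big(\Phi_p+X_\eps(G_p(p))\big)$ differs from $G_p$ by $O(\eps)$. Hence simplices with disjoint images under $G_p$ also have disjoint images under $\Phi_p$. Property (ii) now gives vertex sanity. Property (iii) shows that $\Phi_p$ vanishes only at $p$, so that $p$ has positive clearance by \eqref{eq:fibre}. This applies to all vertices if $k=2$, and to those with $s\in S_0$ if $k=1$.

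Finally, pull back the metric and the complex to $M=\R^n/N\Z^n$. This preserves the properties just verified, and the constants. As $\eps\to0$ we have $\Lambda\to0$ and $\iota_M\to N/2$. So by taking first $N$ large and then $\eps$ small, we can make $h/\min\{\iota_M,\Lambda^{-1/2}\}$ as small as we wish. The complex is now homeomorphic to $T^2\times S_N$, where $S_N$ is disconnected if $k=1$, and is a surface of genus $N^2+1$ if $k=2$. In neither case is it homotopy equivalent to a torus.

\paragraph{Higher dimensions.}
For $n=4+m$, take the product of the four-dimensional example with the flat torus $\R^m/N\Z^m$, triangulated with edges shorter than $h$. Order the vertices of both complexes, use the staircase triangulation of the product, and replace $h$ by $2h$. The curvature bound is unchanged, and the first Betti number of the complex exceeds $n$. Logarithms are computed in each factor separately, so the maps $\Phi_p$ are products of those of the factors. Fullness, vertex sanity, and the fact that $\Phi_p$ vanishes only at $p$, are therefore inherited.

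A top simplex in the staircase triangulation of $\sigma\times\tau$ has among its edges a translate of every edge that joins consecutive vertices of $\sigma$ or of $\tau$. So the extent of its lift in the direction of a unit vector $(u_1,u_2)$ is at least
\[
\max\big\{|u_1|\,c_1\eps/4,\ |u_2|\operatorname{width}(\tau)/m\big\}.
\]
For small $\eps$ this is at least $c_1\eps/6$.

\paragraph{The quality of the simplices.}
In every dimension, the lifts $\sigma(p)$ now have width at least $w=c_1\eps/6$. Such a lift lies in the ball of radius $h$ about the origin, and its altitudes are at least its width. Hence $\alpha(\sigma,p)\ge w/(2h)$ and $t(\sigma(p))\ge w/(2nh)$. We have $\Lambda=C_1\eps$ and $h\le\frac1{25}$, and the constants $c_1$ and $C_1$ come from the two fixed constructions in dimensions three and four. We have proved:

\begin{mainthm}[Optimality]\label{thm:optimal}
There is an absolute constant $c_0>0$ such that for every $n\ge3$ and $\eta>0$ there are a metric on the $n$-torus $M$ with $|K|\le\Lambda$, and a full complex $\A$ of scale $h\le\eta\min\{\iota_M,\Lambda^{-1/2}\}$, with these properties.
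\begin{enumerate}
\item The balls $B(p,h)$ cover $M$, vertex sanity holds, and some vertex has positive clearance. If $n\ge4$, then $\A$ is connected and every vertex has positive clearance.
\item For all $n$-simplices $\sigma$ and all $p\in\sigma$, we have $\alpha(\sigma,p)\ge c_0\Lambda h^2$ and $t(\sigma(p))\ge c_0\Lambda h^2/n$.
\item $|\A|$ is not homotopy equivalent to $M$.
\end{enumerate}
\end{mainthm}

\begin{thebibliography}{BDGM18}

\bibitem[BDG18]{BDG18}
J.-D. Boissonnat, R.~Dyer, and A.~Ghosh.
Delaunay triangulation of manifolds.
\emph{Found. Comput. Math.}, 18:399--431, 2018. arXiv:1311.0117.

\bibitem[BDGM18]{BDGM18}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, and N.~Martynchuk.
An obstruction to Delaunay triangulations in Riemannian manifolds.
\emph{Discrete Comput. Geom.}, 59:226--237, 2018.

\bibitem[BDGW18]{BDGW18}
J.-D. Boissonnat, R.~Dyer, A.~Ghosh, and M.~Wintraecken.
Local criteria for triangulation of manifolds.
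arXiv:1803.07642, 2018. See also: Local criteria for triangulating general manifolds, \emph{Discrete Comput. Geom.}, 69, 2023.

\bibitem[BG14]{BG14}
J.-D. Boissonnat and A.~Ghosh.
Manifold reconstruction using tangential Delaunay complexes.
\emph{Discrete Comput. Geom.}, 51:221--267, 2014.

\bibitem[CF79]{CF79}
T.~A. Chapman and S.~Ferry.
Approximating homotopy equivalences by homeomorphisms.
\emph{Amer. J. Math.}, 101:583--607, 1979.

\bibitem[DVW15]{DVW15}
R.~Dyer, G.~Vegter, and M.~Wintraecken.
Riemannian simplices and triangulations.
\emph{Geom. Dedicata}, 179:91--138, 2015. Section numbers refer to the June 2014 version, arXiv:1406.3740.

\bibitem[DVW19]{DVW19}
R.~Dyer, G.~Vegter, and M.~Wintraecken.
Simplices modelled on spaces of constant curvature.
\emph{J. Comput. Geom.}, 10, 2019.

\bibitem[DZM08]{DZM08}
R.~Dyer, H.~Zhang, and T.~M\"oller.
Surface sampling and the intrinsic Voronoi diagram.
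\emph{Computer Graphics Forum}, 27:1393--1402, 2008.

\bibitem[ES97]{ES97}
H.~Edelsbrunner and N.~R. Shah.
Triangulating topological spaces.
\emph{Int. J. Comput. Geom. Appl.}, 7:365--378, 1997.

\bibitem[FW91]{FW91}
S.~Ferry and S.~Weinberger.
Curvature, tangentiality, and controlled topology.
\emph{Invent. Math.}, 105:401--414, 1991.

\bibitem[GPW90]{GPW90}
K.~Grove, P.~Petersen, and J.-Y. Wu.
Geometric finiteness theorems via controlled topology.
\emph{Invent. Math.}, 99:205--213, 1990.

\bibitem[Jak88]{Jak88}
W.~Jakobsche.
Approximating homotopy equivalences of 3-manifolds by homeomorphisms.
\emph{Fund. Math.}, 130:157--168, 1988.

\bibitem[Jam76]{Jam76}
P.~Jamet.
Estimations d'erreur pour des \'el\'ements finis droits presque d\'eg\'en\'er\'es.
\emph{RAIRO Anal. Num\'er.}, 10:43--60, 1976.

\bibitem[Kar77]{Kar77}
H.~Karcher.
Riemannian center of mass and mollifier smoothing.
\emph{Comm. Pure Appl. Math.}, 30:509--541, 1977.

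\bibitem[Kar89]{Kar89}
H.~Karcher.
Riemannian comparison constructions.
In S.~S. Chern, editor, \emph{Global Differential Geometry}, pages 170--222. MAA, 1989.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira.
\emph{Sheaves on Manifolds}. Springer, 1990.

\bibitem[MT07]{MT07}
J.~Morgan and G.~Tian.
\emph{Ricci Flow and the Poincar\'e Conjecture}. AMS, 2007.

\bibitem[Rus10]{Rus10}
R.~M. Rustamov.
Barycentric coordinates on surfaces.
\emph{Computer Graphics Forum}, 29(5), 2010.

\bibitem[San12]{San12}
O.~Sander.
Geodesic finite elements on simplicial grids.
\emph{Int. J. Numer. Methods Eng.}, 92:999--1025, 2012.

\bibitem[vDGW16]{vDGW16}
S.~W. von Deylen, D.~Glickenstein, and M.~Wardetzky.
Distortion estimates for barycentric coordinates on Riemannian simplices.
arXiv:1610.01168, 2016.

\bibitem[Whi57]{Whi57}
H.~Whitney.
\emph{Geometric Integration Theory}. Princeton University Press, 1957.

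\end{thebibliography}

\end{document}
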